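\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem 3.3}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal H}
\newcommand{\bS}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\title[The Hilbert series of Hecke symmetries]
{A short proof of Skryabin's theorem on the Hilbert series
associated with Hecke symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $V$ be a finite dimensional vector space over an arbitrary field $\kk$,
and let $0\ne q\in\kk$. An operator $R$ on $V\otimes V$ is a \emph{Hecke
symmetry} with parameter $q$ if it satisfies the braid equation and
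$(R-q)(R+1)=0$. Following Gurevich \cite{Gur}, one attaches to $R$ two graded
quotients of the tensor algebra,
\[
\bS(V,R)=\mathbb T(V)/\bigl(\Img(R-q)\bigr),\qquad
\Lambda(V,R)=\mathbb T(V)/\bigl(\Ker(R-q)\bigr).
\]
This note is about their Hilbert series, where
$H_A(t)=\sum_n(\dim A_n)\,t^n$.

Each $V^{\otimes n}$ is a module over the Hecke algebra $\HH_n(q)$. When
these algebras are semisimple, Ph\`ung H\^o Hai \cite{Hai} and Davydov
\cite{Dav} showed that both series are rational, with negative zeros and
positive poles. Their proofs rest on the classification of totally positive
sequences \cite{ASW,Edr}; see also \cite{BG}. Skryabin replaced
semisimplicity by the weaker \emph{$1$-dimensional source condition}: for
every $n>0$, each indecomposable summand of $V^{\otimes n}$ is a summand of a
module induced from a $1$-dimensional representation of a parabolic
subalgebra of $\HH_n(q)$. Our purpose is to give a simpler proof of his
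result \cite[Th.~3.8]{Sk2}, for all $\kk$ and all $q$.

\begin{mainthm}
If $R$ satisfies the $1$-dimensional source condition, then there are
$f_0,f_1\in\mathbb Z[t]$, with constant term $1$ and with only positive real
roots, such that
\[
H_{\Lambda(V,R)}(t)=f_0(-t)/f_1(t),\qquad H_{\bS(V,R)}(t)=f_1(-t)/f_0(t).
\]
\end{mainthm}

The proof in \cite{Sk2} has two halves. The first establishes total
positivity by means of Mackey decompositions, a decomposition map and the
Grothendieck ring of comodules over the bialgebra of $R$, with a separate
analysis for $q=-1$. The second finds vanishing Toeplitz minors from the hook
length formula, Stirling's formula and the Littlewood--Richardson rule,
deduces rationality from a criterion on Hankel determinants, and then locates
the poles.

Two observations allow us to do without these tools. The first is that, on an
induced module, the kernels of the operators $T_i-q$ do not depend on $q$,
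while their images depend on $q$ only through a rescaling of the basis
(Lemma~\ref{rescale}). This gives at once every dimension count needed to
replace $V^{\otimes n}$ by a module over a semisimple Hecke algebra, and it
covers $q=-1$ as well. Hai's arguments for the semisimple case then apply to
that module. The second is that removing a pole of the series removes a row
from a partition whose Schur function vanishes. A single induction therefore
proves rationality and locates the zeros and poles (Lemma~\ref{poles}).

The other ideas are borrowed. Deforming $q$ and lifting an idempotent is the
standard method of modular representation theory, used for these modules in
\cite[Lemma~1.2]{Sk1} and \cite[\S2]{Sk2}. The base change property of
endomorphism algebras that it requires, which we reprove, goes back to
\cite{DJ} and, with signs, is found in \cite{DR}. Pole removal is due to
Aissen, Schoenberg and Whitney \cite{ASW}, and the limit formula
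\eqref{limit} appears in \cite[Lemma~3.7]{Sk2} for series already known to be
rational. The statement of Lemma~\ref{poles} is a known consequence of
Edrei's theorem (see \cite{Hai}), and the integrality of $f_0,f_1$ is a case
of Fatou's lemma \cite{Fat}. All these steps are proved below. We quote only
the textbook facts collected in section~1.

\section{Preliminaries}

We use the notation of \cite[Ch.~I]{Mac} for the symmetric functions
$h_\mu,e_n,s_\lambda$ and the Kostka numbers $K_{\lambda\mu}$. Recall that
$h_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda$, that the matrix
$(K_{\lambda\mu})$ is invertible, and that $h_1s_\lambda$ is the sum of the
$s_\nu$ with $\nu$ obtained from $\lambda$ by adding a box (Pieri's rule).

A real power series $f=\sum a_nt^n$ with $a_0=1$ determines a ring
homomorphism $\hat f$ from symmetric functions to $\mathbb R$ by
$\hat f(h_n)=a_n$. Put $a_n=0$ for $n<0$ and $f^*(t)=1/f(-t)$. By
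\cite[Ch.~I, (3.4), (2.6), (3.8)]{Mac},
\begin{equation}\label{sym}
\hat f(s_\lambda)=\det(a_{\lambda_i-i+j}),\qquad
f^*=\sum_n\hat f(e_n)\,t^n,\qquad
\widehat{f^*}(s_\lambda)=\hat f(s_{\lambda'}),
\end{equation}
where $\lambda'$ is the conjugate partition.

For a unit $c$ of a commutative ring, the Hecke algebra $\HH_n(c)$ over that
ring has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to
$(T_i-c)(T_i+1)=0$. It is free of rank $n!$. The algebra $\HH_n(q)$ acts on
$V^{\otimes n}$, with $T_i$ acting as $R$ on the factors $i$ and $i+1$. Over a
field in which $c\ne-1$ we have, on every module,
\begin{equation}\label{eigen}
\Ker(T_i+1)=\Img(T_i-c),\qquad \Ker(T_i-c)=\Img(T_i+1).
\end{equation}

Put $O=\kk[[\eps]]$, $Q=\kk((\eps))$ and $z=q+\eps$, and take $\HH_n(z)$ over
$O$. For an $O$-module $L$ write $L_\kk=L/\eps L$ and $L_Q=L\otimes_OQ$. Thus
$\HH_n(z)_\kk=\HH_n(q)$.

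A composition $\mu=(\mu_1,\dots,\mu_r)$ of $n$ cuts $\{1,\dots,n\}$ into
consecutive blocks. Let $I_\mu$ be the set of those $i$ for which $i$ and
$i+1$ lie in the same block. The $T_i$ with $i\in I_\mu$ generate the
\emph{parabolic subalgebra} of type $\mu$. A \emph{signed composition}
$\sigma$ is a composition $\mu$ in which each block has been declared even or
odd. This splits $I_\mu$ into an even part $I_\sigma^0$ and an odd part
$I_\sigma^1$. \emph{If $q=-1$, we allow only even blocks.} Let $M^\sigma$ be
the $\HH_n(z)$-module induced from the rank one representation
\[
T_i\mapsto z\quad(i\in I_\sigma^0),\qquad T_i\mapsto-1\quad(i\in I_\sigma^1).
\]
A $1$-dimensional representation of a parabolic subalgebra of $\HH_n(q)$
sends each generator to $q$ or $-1$, and the braid relations make this value
constant on each block. So the module induced from it is some
$M^\sigma_\kk$, also when $q=-1$.

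The module $M^\sigma$ has an $O$-basis consisting of the words
$w=w_1\cdots w_n$ in which each letter $a\in\{1,\dots,r\}$ occurs $\mu_a$
times. Give the letter $a$ the parity of the $a$th block, and let $\tau_iw$ be
$w$ with the letters in positions $i$ and $i+1$ exchanged. Then
\begin{equation}\label{action}
T_iw=\begin{cases}
\tau_iw&\text{if $w_i<w_{i+1}$},\\
z\,\tau_iw+(z-1)w&\text{if $w_i>w_{i+1}$},\\
zw&\text{if $w_i=w_{i+1}$ is an even letter},\\
-w&\text{if $w_i=w_{i+1}$ is an odd letter}.
\end{cases}
\end{equation}
This is the usual basis $T_\pi\otimes1$ indexed by shortest coset
representatives, where $\pi$ is recorded by its effect on the nondecreasing
word, and \eqref{action} expresses Deodhar's lemma \cite[2.1.2]{GP}.

Finally, $z$ is not a root of unity, so the ordinary representation theory
applies over $Q$ (see \cite{DJ} and \cite[Ch.~3, 4]{Mat}). The algebra
$\HH_n(z)_Q$ and its parabolic subalgebras are split semisimple. Its simple
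modules $S^\lambda$ are labelled by the partitions of $n$, and $S^{(1^n)}$ is
the $1$-dimensional module on which every $T_i$ acts as $-1$. The
representation $T_i\mapsto z$ of the parabolic subalgebra of type $\mu$
occurs $K_{\lambda\mu}$ times in $S^\lambda$ (Young's rule).

\section{Passage to a generic parameter}

In this section $M$ is a finite direct sum of modules $M^\sigma$, and $(F,c)$
stands for either of the pairs $(\kk,q)$ and $(Q,z)$.

\begin{lemma}\label{rescale}
Let $I,J\subset\{1,\dots,n-1\}$ satisfy $|i-j|\ge2$ for all $i\in I$,
$j\in J$. There is a $Q$-linear bijection $D:M_\kk\otimes_\kk Q\to M_Q$ which
maps $\Img(T_i-q)\otimes Q$ onto $\Img(T_i-z)$ for all $i\in I$, and
$\Ker(T_j-q)\otimes Q$ onto $\Ker(T_j-z)$ for all $j\in J$.
\end{lemma}

\begin{proof}
We may take $M=M^\sigma$. If $w_i<w_{i+1}$, then by \eqref{action} the
operator $T_i-c$ on $M_F$ sends $w$ to $\tau_iw-cw$, and sends $\tau_iw$ to
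the negative of this vector. If $w_i=w_{i+1}$, it kills $w$ when this letter
is even, and multiplies $w$ by $-1-c\ne0$ when it is odd. Hence
\begin{align}
\Ker(T_i-c)&=\langle\,\tau_iw+w:w_i<w_{i+1}\,\rangle
+\langle\,w:w_i=w_{i+1}\text{ even}\,\rangle,\label{ker}\\
\Img(T_i-c)&=\langle\,\tau_iw-cw:w_i<w_{i+1}\,\rangle
+\langle\,w:w_i=w_{i+1}\text{ odd}\,\rangle.\label{im}
\end{align}
Let $\ell(w)$ be the number of pairs $a<b$ such that $w_a>w_b$ and
$\{a,\dots,b-1\}\subset I$, and put
\[
D(w)=(q/z)^{\ell(w)}\,w.
\]
If $i\in I$ and $w_i<w_{i+1}$, then $\ell(\tau_iw)=\ell(w)+1$, so
$D(\tau_iw-qw)$ is a nonzero multiple of $\tau_iw-zw$. If $j\in J$, then none
of $j-1,j,j+1$ lies in $I$, so the positions $j$ and $j+1$ belong to no pair
counted by $\ell$. Thus $\ell(\tau_jw)=\ell(w)$, and $D(\tau_jw+w)$ is a
nonzero multiple of $\tau_jw+w$. The lemma now follows from \eqref{ker} and
\eqref{im}.
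\end{proof}

\begin{proposition}\label{lift}
For every direct summand $X$ of the $\HH_n(q)$-module $M_\kk$ there is an
$\HH_n(z)_Q$-module $Y$ such that $\dim_QY=\dim_\kk X$ and, for all
$I\subset\{1,\dots,n-1\}$,
\begin{align*}
\dim_Q\sum_{i\in I}\Img(T_i-z)|_Y&=\dim_\kk\sum_{i\in I}\Img(T_i-q)|_X,\\
\dim_Q\sum_{i\in I}\Ker(T_i-z)|_Y&=\dim_\kk\sum_{i\in I}\Ker(T_i-q)|_X.
\end{align*}
\end{proposition}

\begin{proof}
All homomorphisms below are over the relevant Hecke algebra. The universal
property of induction gives
\[
\Hom(M^\sigma_F,M_F)\cong
\bigcap_{j\in I_\sigma^0}\Ker(T_j-c)\ \cap\bigcap_{i\in I_\sigma^1}\Img(T_i-c)
\ \subset M_F,
\]
where \eqref{eigen} applies because $c\ne-1$ whenever $I_\sigma^1$ is
nonempty. Indices coming from different blocks differ by at least $2$. So
Lemma~\ref{rescale} shows that this space has the same dimension for both
choices of $F$, and therefore $\dim_\kk\End M_\kk=\dim_Q\End M_Q$.

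The latter number is the rank of the free $O$-module $E=\End M$. The map
$E/\eps E\to\End M_\kk$ is injective, since an endomorphism with image in
$\eps M$ can be divided by $\eps$. Hence it is bijective. As $E$ is
$\eps$-adically complete, an idempotent of $\End M_\kk$ with image $X$ lifts
to an idempotent of $E$: take any lift $e$ and iterate $e\mapsto3e^2-2e^3$.
We obtain a decomposition of $\HH_n(z)$-modules $M=N\oplus N'$ with
$N_\kk=X$. Put $Y=N_Q$. Since $N$ is $O$-free, $\dim_QY=\dim_\kk X$.

Let $\Sigma(\,\cdot\,)$ denote either of the two sums in the statement, formed
in any module over $\kk$, $O$ or $Q$. It commutes with direct sums. The
reduction map $\Sigma(M)\to\Sigma(M_\kk)$ is onto. This is obvious for images,
and holds for kernels because the vectors listed in \eqref{ker} are killed by
$T_i-z$ already in $M$. Consequently $\Sigma(L)\to\Sigma(L_\kk)$ is onto for
$L=N$ and for $L=N'$. Lifts of linearly independent vectors of $L_\kk$ are
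linearly independent in $L_Q$, whence
\[
\dim_\kk\Sigma(N_\kk)\le\dim_Q\Sigma(N_Q),\qquad
\dim_\kk\Sigma(N'_\kk)\le\dim_Q\Sigma(N'_Q).
\]
By Lemma~\ref{rescale}, with one of the two index sets empty, the sum of these
inequalities is an equality. So each of them is an equality.
\end{proof}

\section{Zeros and poles of the Hilbert series}

\begin{proposition}\label{positive}
Let $R$ satisfy the $1$-dimensional source condition, and put
$f=H_{\bS(V,R)}$. Then $\hat f(s_\lambda)\ge0$ for every partition $\lambda$,
with equality for at least one $\lambda$. Moreover, $H_{\Lambda(V,R)}=f^*$.
\end{proposition}

\begin{proof}
Fix $n>0$. By hypothesis Proposition~\ref{lift} applies to $X=V^{\otimes n}$
for a suitable $M$. Let $y_\lambda$ be the multiplicity of $S^\lambda$ in the
resulting module $Y$. For a partition $\mu$ of $n$, the quotient of
$V^{\otimes n}$ by $\sum_{i\in I_\mu}\Img(T_i-q)$ is the tensor product of the
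spaces $\bS_{\mu_a}(V,R)$. So Young's rule gives
\[
\sum_\lambda K_{\lambda\mu}\,\hat f(s_\lambda)=\hat f(h_\mu)
=\dim_Q\Bigl(Y\Big/\sum_{i\in I_\mu}(T_i-z)Y\Bigr)
=\sum_\lambda K_{\lambda\mu}\,y_\lambda.
\]
Inverting the Kostka matrix, we get $\hat f(s_\lambda)=y_\lambda\ge0$.

If no $y_\lambda$ vanishes, then $Y$ is a faithful module, and so
$n!\le(\dim_QY)^2=(\dim V)^{2n}$. This fails for large $n$. (The count is
that of \cite{Hai}, applied to $Y$.)

Lastly, $\Lambda_n(V,R)$ is the quotient of $V^{\otimes n}$ by
$\sum_{i<n}\Ker(T_i-q)$. By Proposition~\ref{lift} and \eqref{eigen},
\[
\dim\Lambda_n(V,R)=\dim_Q\Bigl(Y\Big/\sum_{i<n}(T_i+1)Y\Bigr)
=y_{(1^n)}=\hat f(s_{(1^n)})=\hat f(e_n).
\]
In view of \eqref{sym} this says that $H_{\Lambda(V,R)}=f^*$.
\end{proof}

\begin{lemma}\label{poles}
Let $f=\sum a_nt^n\in1+t\,\mathbb R[[t]]$. Suppose that $\hat f(s_\nu)\ge0$
for all partitions $\nu$ and that $\hat f(s_\lambda)=0$ for some $\lambda$.
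Then $f$ is a finite product of factors $(1-\alpha t)^{-1}$ and $1+\beta t$
with $\alpha,\beta>0$.
\end{lemma}

\begin{proof}
We use induction on $|\lambda|$. The case $|\lambda|=0$ is vacuous because
$\hat f(1)=1$. By Pieri's rule and nonnegativity,
\begin{equation}\label{up}
\hat f(s_\mu)=0\quad\text{implies}\quad\hat f(s_\nu)=0
\text{ for all }\nu\supset\mu.
\end{equation}
If $f$ and $f^*$ are both polynomials, then $f=1$ and we are done. Replacing
$(f,\lambda)$ by $(f^*,\lambda')$ affects neither the hypothesis, by
\eqref{sym}, nor the conclusion. So we may assume that $f$ is not a
polynomial.

Then \eqref{up} shows that $a_n=\hat f(s_{(n)})>0$ for all $n\ge0$. Since
$a_n^2-a_{n-1}a_{n+1}=\hat f(s_{(n,n)})\ge0$, the ratios $a_{n+1}/a_n$ are
nonincreasing and have a limit $\alpha\ge0$. Put
\[
g=(1-\alpha t)f=\sum b_nt^n,\qquad b_n=a_n-\alpha a_{n-1}.
\]
For each $j\ge1$ we have $b_{n+j}/a_n\to0$ as $n\to\infty$.

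Let $\nu=(\nu_1,\dots,\nu_l)$ be a partition and let $\nu_0=n\ge\nu_1$. Then
$\hat f(s_{(n,\nu)})=\det(a_{\nu_i-i+j})_{0\le i,j\le l}$. For
$j=l,\dots,1$ in turn, subtract $\alpha$ times column $j-1$ from column $j$.
This changes $a$ into $b$ in all columns except column $0$. Only the top row
depends on $n$, and after division by $a_n$ it tends to $(1,0,\dots,0)$.
Therefore
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\hat f(s_{(n,\nu)})}{a_n}
=\det(b_{\nu_i-i+j})_{1\le i,j\le l}=\hat g(s_\nu).
\end{equation}
Thus $\hat g(s_\nu)\ge0$ for all $\nu$. For $\nu=(\lambda_2,\lambda_3,\dots)$
the partition $(n,\nu)$ contains $\lambda$ once $n\ge\lambda_1$, so
$\hat g(s_\nu)=0$ by \eqref{up} and \eqref{limit}. As $|\nu|<|\lambda|$, the
induction hypothesis applies to $g$, and $f=(1-\alpha t)^{-1}g$ has the
required form. (If $\alpha=0$, the extra factor is $1$.)
\end{proof}

\begin{theorem}
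If $R$ satisfies the $1$-dimensional source condition, then there are
$f_0,f_1\in\mathbb Z[t]$, with constant term $1$ and with only positive real
roots, such that
\[
H_{\Lambda(V,R)}(t)=f_0(-t)/f_1(t),\qquad H_{\bS(V,R)}(t)=f_1(-t)/f_0(t).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{positive} and Lemma~\ref{poles} give both formulas with
$f_0=\prod(1-\alpha_it)$ and $f_1=\prod(1-\beta_jt)$, where all
$\alpha_i,\beta_j>0$. It remains to see that these polynomials have integer
coefficients.

Write $f=H_{\bS(V,R)}=\sum a_nt^n$ and $f_0=1+u_1t+\dots+u_rt^r$ with
$r=\deg f_0$, and fix $m>\deg f_1$. Let $A$ be the group of all integer
sequences $(x_n)_{n\ge m}$ such that
\[
x_{n+r}+u_1x_{n+r-1}+\dots+u_rx_n=0\qquad(n\ge m).
\]
It contains $(a_n)_{n\ge m}$ and is stable under the shift
$\theta:(x_n)\mapsto(x_{n+1})$. A member of $A$ is determined by its first $r$
terms, so $A$ is free of rank at most $r$. Hence $p(t)=\det(1-t\theta|_A)$ is
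an integer polynomial of degree at most $r$ with $p(0)=1$, and $pf$ is a
polynomial by the Cayley--Hamilton theorem. Now $f_0(t)$ and $f_1(-t)$ are
coprime, their roots having opposite signs. So $f_0$ divides $p$, which forces
$f_0=p\in\mathbb Z[t]$. Then $f_1(-t)=f_0(t)f(t)$ has integer coefficients
too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW}
M. Aissen, I.J. Schoenberg and A.M. Whitney,
\emph{On the generating functions of totally positive sequences. I},
J. Analyse Math. \textbf{2} (1952) 93--103.

\bibitem{BG}
J. Borger and D. Grinberg,
\emph{Boolean Witt vectors and an integral Edrei--Thoma theorem},
arXiv:1311.5031.

\bibitem{Dav}
A.A. Davydov,
\emph{Totally positive sequences and $R$-matrix quadratic algebras},
J. Math. Sci. (New York) \textbf{100} (2000) 1871--1876.

\bibitem{DJ}
R. Dipper and G. James,
\emph{Representations of Hecke algebras of general linear groups},
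Proc. London Math. Soc. \textbf{52} (1986) 20--52.

\bibitem{DR}
J. Du and H. Rui,
\emph{Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics},
arXiv:1010.3800.

\bibitem{Edr}
A. Edrei,
\emph{On the generating functions of totally positive sequences. II},
J. Analyse Math. \textbf{2} (1952) 104--109.

\bibitem{Fat}
P. Fatou,
\emph{S\'eries trigonom\'etriques et s\'eries de Taylor},
Acta Math. \textbf{30} (1906) 335--400.

\bibitem{GP}
M. Geck and G. Pfeiffer,
\emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras},
Clarendon Press, 2000.

\bibitem{Gur}
D.I. Gurevich,
\emph{Algebraic aspects of the quantum Yang--Baxter equation},
Leningrad Math. J. \textbf{2} (1991) 801--828.

\bibitem{Hai}
P.H. Hai,
\emph{Poincar\'e series of quantum spaces associated to Hecke operators},
Acta Math. Vietnam. \textbf{24} (1999) 235--246.

\bibitem{Mac}
I.G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
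second edition, Oxford Univ. Press, 1995.

\bibitem{Mat}
A. Mathas,
\emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group},
Univ. Lecture Series, Vol.~15, Amer. Math. Soc., 1999.

\bibitem{Sk1}
S. Skryabin,
\emph{On the graded algebras associated with Hecke symmetries},
arXiv:1903.06363.

\bibitem{Sk2}
S. Skryabin,
\emph{On the graded algebras associated with Hecke symmetries, II.
The Hilbert series}, arXiv:1903.09128.

\end{thebibliography}
\end{document}
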